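\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pa}{\Phi_{\mathrm{app}}}

\begin{document}

\title[A Lagrangian proof of strong ill-posedness of 2D Boussinesq]{A short Lagrangian proof of strong ill-posedness in $L^\infty$ for the 2D Boussinesq equations in vorticity form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchini, Hientzsch and Iandoli showed that the two-dimensional Boussinesq equations, with or without a stable background stratification, are strongly ill-posed when the vorticity and the density gradient are measured in $L^\infty(\R^2)$. We give a short proof of their theorem, for the same class of data. The flow map is compared, in the supremum norm, with a map that acts on each circle around the origin as a diagonal matrix. Two elementary bounds for the Biot--Savart kernel and Gronwall's inequality replace the weighted Sobolev analysis of the remainders. The horizontal density gradient is shown to grow at least linearly in time, on a longer interval than before, while the vorticity and the vertical density gradient stay bounded.
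\end{abstract}

\maketitle

\section{Introduction and Result}

We consider the inviscid Boussinesq equations for a vorticity $\omega$ and a density $\rho$ on the plane,
\begin{equation}\label{eq:B}
\begin{aligned}
\de_t\omega+u\cdot\nabla\omega&=\de_x\rho,\\
\de_t\rho+u\cdot\nabla\rho&=\kappa u_2,\\
u=(u_1,u_2)&=\nabla^\perp(-\Delta)^{-1}\omega,\qquad \nabla^\perp=(-\de_y,\de_x).
\end{aligned}
\end{equation}
The value $\kappa=0$ gives the original system. The value $\kappa=1$ describes perturbations of a fluid at rest with the stable density profile $-y$. In both cases the total density
\[
\theta:=\rho-\kappa y
\]
is constant along particle trajectories.

When $\rho\equiv0$ and $\kappa=0$, the $L^\infty$ norm of $\omega$ is conserved. It is natural to ask whether, in general, $\|\omega\|_{L^\infty}+\|\nabla\rho\|_{L^\infty}$ can at least be controlled for a short time by its initial value. Elgindi \& Masmoudi \cite{EM} proved that for $\kappa=1$ arbitrarily small data can reach a fixed size arbitrarily fast, which is called \emph{mild} ill-posedness. Bianchini, Hientzsch \& Iandoli \cite{BHI} proved \emph{strong} ill-posedness: such data can become arbitrarily large.

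The purpose of this note is to prove the theorem of \cite{BHI} in a simpler way. The initial vorticity occupies about $1/\alpha$ dyadic annuli, where $\alpha$ is a small parameter. It creates a strain of size $1/\alpha$, so the relevant times are of order $\alpha$. In such a time, buoyancy changes the vorticity of each particle only by $O(\alpha)$. The density is therefore passive to leading order, and it suffices to determine the flow map. The leading part of the strain is an integral which involves the flow map but none of its derivatives. For this reason the comparison with a model flow closes in the supremum norm.

\subsection*{Notation and convention}
\begin{itemize}
\item We identify $(x,y)\in\R^2$ with $z=x+iy=re^{i\beta}$, and $u$ with $u_1+iu_2$. We write $R=r^\alpha$, where $0<\alpha<1/e$, and $dw$ denotes area measure.
\item $\|\cdot\|_p$ is the usual norm of $L^p(\R^2)$. The $L^\infty$ norm of a triple of functions is the largest of their three norms.
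\item $\Phi(t,z)$ is the flow of $u$. It preserves area.
\item Besides the Calder\'on--Zygmund inequality in $L^4$ and Morrey's embedding $W^{1,4}\subset C^{1/2}$, we use only the classical local theory. If $u_0$ is divergence free and $(u_0,\rho_0)\in H^m$ for every $m$, then \eqref{eq:B} has a unique maximal solution with $(u,\rho)\in C([0,T_{\max});H^m)$ for every $m$, and
\begin{equation}\label{eq:cont}
T_{\max}<\infty\quad\Longrightarrow\quad\int_0^{T_{\max}}\big(\|\nabla u\|_\infty+\|\nabla\rho\|_\infty\big)\,dt=\infty .
\end{equation}
See \cite{CN} for $\kappa=0$. The linear term $\kappa u_2$ does not affect the $H^m$ energy method; see \cite{EW}.
\end{itemize}

\subsection*{Main Results}
The first statement is \cite[Theorem 1.1]{BHI}, with the explicit values $\alpha_0=1/e$ and $c_2=1$ for the constants appearing there.

\begin{thm}[The stably stratified system]\label{thm:main}
Let $\kappa=1$ and $\delta>0$. There are $\bar g,\bar\eta\in C_c^\infty([5/8,\infty))$ and $C_*\in(0,1]$, depending only on $\delta$, such that the following holds for every $0<\alpha<1/e$. The data
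\[
\omega_0=\bar g(R)\sin(2\beta),\qquad \rho_0=R^{1/\alpha}\,\bar\eta(R)\cos\beta
\]
satisfy
\[
\|(\omega_0,\de_x\rho_0,\de_y\rho_0)\|_\infty=\delta,\qquad \|\de_x\rho_0\|_\infty\ge\tfrac34\delta .
\]
The solution of \eqref{eq:B} is smooth up to the time $T^*=C_*\,\alpha\log|\log\alpha|$, and
\begin{equation}\label{eq:main}
\sup_{t\in[0,T^*]}\|\de_x\rho(t)\|_\infty\ge\frac12\|\de_x\rho_0\|_\infty\big(1+\log|\log\alpha|\big).
\end{equation}
Moreover, $\|\omega(t)\|_\infty\le2\delta$ and $\|\de_y\rho(t)\|_\infty\le\kappa+\delta$ on $[0,T^*]$.
\end{thm}

Fixing $\delta$ and letting $\alpha\to0$ gives strong ill-posedness. The proof does not distinguish between the two values of $\kappa$, so we also recover \cite[Theorem 1.2]{BHI}.

\begin{thm}[The original system]\label{thm:main2}
The conclusions of Theorem \ref{thm:main} are also valid for $\kappa=0$.
\end{thm}

Both theorems come from the next result, which allows arbitrary profiles, including the examples of \cite[Section 2.2]{BHI}.

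\begin{thm}[General profiles]\label{thm:general}
Let $\kappa\in\{0,1\}$ and $B\ge2$. Let $g\ge0$ and $\eta$ be smooth functions supported in $[1/B,B]$, with $C^2$ norms at most $B$, and set
\begin{equation}\label{eq:data}
\omega_0=g(R)\sin(2\beta),\qquad\rho_0=x\,\eta(R),\qquad \cG(R)=\int_R^\infty g(s)\,\frac{ds}{s}.
\end{equation}
There are $c,\alpha_1>0$, depending only on $B$, such that for $0<\alpha\le\alpha_1$ the solution of \eqref{eq:B} is smooth up to the time $T_\alpha=c\,\alpha|\log\alpha|$, and for $0\le t\le T_\alpha$,
\begin{gather}
\|\de_x\rho(t)\|_\infty\ge\sup_{R>0}|\eta(R)|\Big(1+\frac{t}{2\alpha}\cG(R)\Big)-\sqrt\alpha,\label{eq:lower}\\
\|\omega(t)\|_\infty\le\|g\|_\infty+\sqrt\alpha,\qquad\|\de_y\rho(t)\|_\infty\le\kappa+\sqrt\alpha.\label{eq:upper}
\end{gather}
\end{thm}

\begin{rmk}[Size of the inflation]
If $\eta\,\cG\not\equiv0$, then \eqref{eq:lower} gives $\|\de_x\rho(T_\alpha)\|_\infty\gtrsim|\log\alpha|$. The approximation in \cite{BHI} is justified for times of order $\alpha\log|\log\alpha|$, and yields a power of $\log|\log\alpha|$.
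\end{rmk}

\subsection*{Comparison with the literature on ill-posedness for the Boussinesq equations}
The proof in \cite{BHI} develops the method of Elgindi \& Shikh Khalil \cite{ESK}, which rests on the scaling $R=r^\alpha$ and the decomposition of the Biot--Savart law due to Elgindi \cite{E}. One extracts a leading order system for $(\omega,\de_x\rho,\de_y\rho)$ and estimates it in weighted Sobolev spaces. One then proves elliptic estimates uniform in $\alpha$, and closes energy estimates with at least three derivatives for a system of three remainders. We know of no other proof of the theorem.

We take the data and the leading order dynamics from \cite{ESK,BHI}. Equation \eqref{eq:LOM} below is their model, written for the flow, and the Riccati argument of Section \ref{sec:model} is adapted from \cite{ESK}. The simplification lies in the justification of the model. There is a single remainder, $\log(\Phi/\Pa)$, which is estimated only in $L^\infty$, and no spatial derivative of the model is estimated. No result of \cite{ESK,BHI} is used. The application to the 3D axisymmetric Euler equations in \cite{BHI} is a separate theorem, which we do not treat. For ill-posedness of \eqref{eq:B} in other function spaces, see \cite{BMZ,CX,LY}.

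\subsection*{Comparison with the literature on Lagrangian deformation for the Euler equations}
Large deformation at a hyperbolic point was used as a source of ill-posedness by Bourgain \& Li \cite{BL}; see also Elgindi \& Jeong \cite{EJ} and Jeong \& Yoneda \cite{JY}. These arguments use a vorticity that is odd in both variables. Here that symmetry is destroyed by the density in \eqref{eq:data}, and we use only the symmetry $z\mapsto-z$.

The work closest to ours in method is that of Katz \& Tapay \cite{KT}. For the 2D Euler equations with $N$ active dyadic scales, and for times of order $(\log N)/N$, they approximate the flow at each scale by a linear map, and these maps solve a closed system of differential equations. We apply the same idea in the presence of buoyancy. The two kernel bounds that we need are also of a known type. The first is a logarithmic inequality as in Beale, Kato \& Majda \cite{BKM}. The second is a gradient form of the Key Lemma of Kiselev \& \v Sver\'ak \cite{KS}; compare \cite[Lemma 4.4]{Erem}. We include their proofs.

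\subsection*{Plan of the paper}
Section \ref{sec:derivation} contains the kernel bounds and introduces the model, whose growth is established in Section \ref{sec:model}. In Section \ref{sec:rem} we show that the true solution follows the model. The theorems are deduced in Section \ref{sec:last}.

\section{Derivation of the Leading Order Model}\label{sec:derivation}

In complex notation the Biot--Savart law is $\overline{u(z)}=\frac{i}{2\pi}\int\frac{\omega(w)}{z-w}\,dw$. Differentiating it, we find that the Jacobian matrix $\nabla u$ acts on $v\in\C$ by
\begin{equation}\label{eq:Du}
(\nabla u)\,v=-\overline{(\cS\omega)\,v}-\frac i2\,\omega\,v,\qquad\text{where}\qquad \cS f(z):=\frac{i}{2\pi}\,\mathrm{p.v.}\!\int\frac{f(w)}{(z-w)^2}\,dw .
\end{equation}
Note that, for real $a$, the map $v\mapsto-\overline{av}$ is the matrix $\operatorname{diag}(-a,a)$. We also introduce the truncated integral
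\[
\cS_rf:=\frac{i}{2\pi}\int_{|w|>r}\frac{f(w)}{w^2}\,dw .
\]
The integral of $|w|^{-2}$ over an annulus gives
\begin{equation}\label{eq:slow}
|\cS_rf-\cS_{r'}f|\le\|f\|_\infty\,|\log(r/r')| .
\end{equation}

\begin{lem}[Kernel bounds]\label{lem:kernel}
There is an absolute constant $C$ such that
\begin{align}
\|\cS f\|_\infty&\le C\big(L\|f\|_\infty+e^{-L}\|f\|_{W^{1,4}}\big)&&\text{for } f\in W^{1,4}(\R^2),\ L\ge1,\label{eq:log}\\
|\cS f(z)-\cS_{|z|}f|&\le C\big(\|f\|_\infty+\big\||w|\nabla f\big\|_\infty\big)&&\text{for } f\in C_c^1(\R^2),\ z\ne0.\label{eq:key}
\end{align}
\end{lem}

\begin{proof}
The kernel has mean zero on circles centered at $z$. On a disc centered at $z$ we may therefore replace $f(w)$ by $f(w)-f(z)$.

For \eqref{eq:log}, cut the integral at $|w-z|=e^{-2L}$ and $|w-z|=e^{2L}$. The inner part is at most $Ce^{-L}\|f\|_{W^{1,4}}$ by Morrey's embedding. The middle part is at most $4L\|f\|_\infty$. The outer part is at most $Ce^{-L}\|f\|_4$ by H\"older's inequality.

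For \eqref{eq:key}, let $r=|z|$. The disc $|w-z|<r/2$ lies in $\{|w|>r/2\}$, so it contributes at most $C\||w|\nabla f\|_\infty$ to $\cS f(z)$. The rest of the disc $|w|<2r$ contributes at most $C\|f\|_\infty$. For $|w|\ge2r$ we have $|(z-w)^{-2}-w^{-2}|\le10\,r|w|^{-3}$, so this region contributes $\cS_{2r}f$ up to an error $C\|f\|_\infty$. Finally, \eqref{eq:slow} allows us to replace $\cS_{2r}f$ by $\cS_rf$.
\end{proof}

From now until the end of Section \ref{sec:rem}, the data are those of Theorem \ref{thm:general}, and the constants $C,C_0$ depend only on $B$.

\subsection{The initial data}
Since $r\de_r=\alpha R\,\de_R$, we have
\begin{equation}\label{eq:grad0}
\nabla\rho_0=(\eta(R),0)+\alpha R\,\eta'(R)\cos\beta\,(\cos\beta,\sin\beta),\qquad
|\nabla\omega_0|+|\nabla^2\rho_0|\le\frac Cr .
\end{equation}
The data are supported in $B^{-1/\alpha}\le r\le B^{1/\alpha}$, and hence
\begin{equation}\label{eq:Y0}
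\|\omega_0\|_{W^{1,4}}+\|\nabla\rho_0\|_{W^{1,4}}\le e^{C_0/\alpha}.
\end{equation}
As $\omega_0\in C_c^\infty$ has mean zero, $u_0$ belongs to every $H^m$, and the local theory applies. The system and the data are invariant under $(\omega,\rho,u)(z)\mapsto(\omega,-\rho,-u)(-z)$. By uniqueness $u$ is odd, so that
\begin{equation}\label{eq:origin}
u(t,0)=0,\qquad\Phi(t,0)=0 .
\end{equation}

\subsection{The Leading Order Model}
Let $h=h(t,R)$ solve
\begin{equation}\label{eq:LOM}\tag{LOM}
\de_th(t,R)=a(t,R):=\frac1{2\alpha}\int_R^\infty\frac{g(s)}{\cosh^2h(t,s)}\,\frac{ds}s,\qquad h(0,R)=0 .
\end{equation}
This is an ordinary differential equation in the space of bounded continuous functions of $R\ge0$. Its right-hand side is globally Lipschitz, so it has a unique global solution. Clearly
\begin{equation}\label{eq:ah}
0\le a\le C/\alpha,\qquad0\le h\le Ct/\alpha .
\end{equation}
We define the approximate flow by
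\begin{equation}\label{eq:Pa}
\Pa(t,z):=e^{-h}x+ie^{h}y,\quad h=h(t,|z|^\alpha),\qquad\text{so that}\qquad\de_t\Pa=-a\,\overline{\Pa}.
\end{equation}
The first identity below explains the choice of \eqref{eq:LOM}: the strain $a$ that moves a circle is the one generated by the transported vorticity of all larger circles.

\begin{lem}\label{lem:identity}
For all $t\ge0$ and $r>0$,
\[
\frac i{2\pi}\int_{|w|>r}\frac{\omega_0(w)}{\Pa(t,w)^2}\,dw=a(t,r^\alpha),\qquad
\frac1{2\pi}\int\frac{|\omega_0(w)|}{|\Pa(t,w)|^2}\,dw\le\frac{\cG(0)}\alpha .
\]
\end{lem}

\begin{proof}
On the circle $w=\sigma e^{i\beta}$ the value of $h$ is constant, and
\[
\frac1{\Pa}=\frac{1}{\sigma(e^{i\beta}\cosh h-e^{-i\beta}\sinh h)}=\frac{e^{-i\beta}}{\sigma\cosh h}\sum_{n\ge0}(\tanh h)^ne^{-2in\beta}.
\]
In the square of this series, only the lowest mode $e^{-2i\beta}$ is not orthogonal to $\sin(2\beta)$. This fact and Parseval's identity give, respectively,
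\[
\frac i{2\pi}\int_0^{2\pi}\frac{\sin(2\beta)}{\Pa^2}\,d\beta=\frac1{2\sigma^2\cosh^2h},\qquad
\frac1{2\pi}\int_0^{2\pi}\frac{d\beta}{|\Pa|^2}=\frac1{\sigma^2}.
\]
Integrate against $g(\sigma^\alpha)\,\sigma\,d\sigma$ and substitute $s=\sigma^\alpha$.
\end{proof}

\section{Estimates on the Leading Order Model}\label{sec:model}

We need only one further property of the model.

\begin{prop}\label{prop:growth}
For all $t,R\ge0$ we have $e^{h(t,R)}\ge1+\frac t{2\alpha}\cG(R)$.
\end{prop}

\begin{proof}
We have $a\ge0$ and $\de_sa(t,s)=-g(s)/(2\alpha s\cosh^2h)\le0$, and $a(t,s)=0$ for $s\geq B$. Differentiating \eqref{eq:LOM} in time and using $\tanh h\le1$, we obtain
\[
\de_ta(t,R)=\int_R^\infty2(\tanh h)\,a\,\de_sa\,ds\ge\int_R^\infty2a\,\de_sa\,ds=-a(t,R)^2 .
\]
Hence $\de_t^2e^h=e^h(\de_ta+a^2)\ge0$. Thus $e^h$ lies above its tangent at $t=0$, which is $1+\frac t{2\alpha}\cG(R)$.
\end{proof}

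\section{Remainder estimates}\label{sec:rem}

This section is devoted to the following description of the solution.

\begin{prop}\label{prop:rem}
There are $c,\alpha_1>0$, depending only on $B$, such that for $0<\alpha\le\alpha_1$ the solution is smooth on $[0,T_\alpha]$, where $T_\alpha=c\,\alpha|\log\alpha|$. On this interval, for every $z\ne0$,
\[
\big|\omega(t,\Phi)-\omega_0(z)\big|+\big|\de_x\rho(t,\Phi)-e^{h}\eta(R)\big|+\big|\de_y\rho(t,\Phi)-\kappa(1-e^{-h})\big|\le\sqrt\alpha,
\]
where $\Phi=\Phi(t,z)$, $R=|z|^\alpha$ and $h=h(t,R)$.
\end{prop}

Throughout, $c\le1$ and $t\le T_\alpha$. To absorb the stretching factors, we write
\[
F=\cO(m)\qquad\text{if}\qquad|F|\le Ce^{Ct/\alpha}\,m
\]
uniformly in space, with $C$ independent of $t$, $\alpha$ and $c$. Then $t/\alpha=\cO(1)$, a product of two $\cO(1)$ terms is $\cO(1)$, and
\[
\int_0^t\cO(1)\,d\tau=\cO(\alpha).
\]
Since $e^{Ct/\alpha}\le\alpha^{-Cc}$, \emph{a given $\cO(\alpha)$ term is at most $\sqrt\alpha$ once $c$ and $\alpha_1$ are small enough}. We shall decrease $c$ and $\alpha_1$ in this way finitely many times.

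\subsection{A priori estimates}

\begin{lem}\label{lem:apriori}
For $c$ and $\alpha_1$ small, the solution is smooth on $[0,T_\alpha]$ and satisfies
\begin{gather}
\|\omega\|_\infty\le C,\qquad\|\omega\|_{W^{1,4}}\le e^{C/\alpha},\qquad\|\nabla u\|_\infty\le C/\alpha,\label{eq:ap1}\\
|\nabla\Phi|+|\nabla(\Phi^{-1})|+|\nabla\theta|=\cO(1),\qquad\omega\circ\Phi-\omega_0=\cO(\alpha).\label{eq:ap2}
\end{gather}
\end{lem}

\begin{proof}
Let $Y=\|\omega\|_{W^{1,4}}+\|\nabla\rho\|_{W^{1,4}}$ and $D_t=\de_t+u\cdot\nabla$. Differentiating \eqref{eq:B} gives
\begin{align*}
|D_t\omega|&\le|\nabla\rho|,&|D_t\nabla\omega|&\le C\big(|\nabla u||\nabla\omega|+|\nabla^2\rho|\big),\\
|D_t\nabla\rho|&\le C|\nabla u|(1+|\nabla\rho|),&|D_t\nabla^2\rho|&\le C\big(|\nabla^2u|(1+|\nabla\rho|)+|\nabla u||\nabla^2\rho|\big).
\end{align*}
The flow preserves area, and $\|\nabla u\|_{W^{1,4}}\le C\|\omega\|_{W^{1,4}}$. Gronwall's inequality and \eqref{eq:Y0} therefore yield
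\begin{equation}\label{eq:Y}
Y(t)\le e^{C_0/\alpha}\exp\Big(C\int_0^t\big(1+\|\nabla u\|_\infty+\|\nabla\rho\|_\infty\big)\,d\tau\Big).
\end{equation}

Consider an interval $[0,T]\subset[0,T_\alpha]$ on which the solution exists and
\begin{equation}\label{eq:boot}
\|\omega\|_\infty\le B+1,\qquad Y\le e^{(C_0+1)/\alpha}.
\end{equation}
By \eqref{eq:Du} and \eqref{eq:log} with $L=(C_0+1)/\alpha$, we have \eqref{eq:ap1} on $[0,T]$. Hence $\Phi$ and $\Phi^{-1}$ have Lipschitz constants at most $e^{Ct/\alpha}$. Since $\theta=\theta_0\circ\Phi^{-1}$, it follows that $\nabla\theta=\cO(1)$. Integrating $D_t\omega=\de_x\theta$ along trajectories completes the proof of \eqref{eq:ap2} on $[0,T]$.

For $c$ and $\alpha_1$ small, \eqref{eq:ap1}--\eqref{eq:Y} now give
\[
\|\omega\|_\infty\le B+\sqrt\alpha,\qquad Y\le\exp\Big(\frac{C_0}\alpha+C|\log\alpha|+1\Big)<e^{(C_0+1)/\alpha}.
\]
Both inequalities in \eqref{eq:boot} are thus strict. By continuity and the criterion \eqref{eq:cont}, we may take $T=T_\alpha$.
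\end{proof}

In view of \eqref{eq:origin}, the Lipschitz bounds on $\Phi$ and $\Phi^{-1}$ imply
\begin{equation}\label{eq:radial}
e^{-Ct/\alpha}|z|\le|\Phi(t,z)|\le e^{Ct/\alpha}|z| .
\end{equation}

\subsection{The velocity along trajectories}
The counterpart of $a$ for the true flow is the complex number
\[
A(t,r):=\frac i{2\pi}\int_{|w|>r}\frac{\omega_0(w)}{\Phi(t,w)^2}\,dw .
\]

\begin{lem}\label{lem:velocity}
Let $z\ne0$, $\Phi=\Phi(t,z)$ and $A=A(t,|z|)$. Then, for $v\in\C$,
\begin{equation}\label{eq:velocity}
\nabla u(t,\Phi)\,v=-\overline{Av}+\cO(|v|),\qquad u(t,\Phi)=-\overline{A\Phi}+\cO(|\Phi|).
\end{equation}
\end{lem}

\begin{proof}
Fix $t$ and let $f=\omega_0\circ\Phi^{-1}$. By \eqref{eq:grad0}, \eqref{eq:Y0}, \eqref{eq:radial} and Lemma \ref{lem:apriori},
\[
\|f\|_\infty\le B,\qquad|w||\nabla f(w)|=\cO(1),\qquad\omega-f=\cO(\alpha),\qquad\|\omega-f\|_{W^{1,4}}\le e^{C/\alpha}.
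\]
Inequality \eqref{eq:log} with $L=C/\alpha$ gives $\cS(\omega-f)=\cO(1)$, and \eqref{eq:key} gives $\cS f(w)=\cS_{|w|}f+\cO(1)$. Thus, by \eqref{eq:Du},
\[
\nabla u(t,w)\,v=-\overline{(\cS_{|w|}f)\,v}+\cO(|v|),\qquad w\ne0 .
\]
We integrate this along the segment from $0$ to $w$. By \eqref{eq:origin}, \eqref{eq:slow} and $\int_0^1|\log s|\,ds=1$,
\[
u(t,w)=\int_0^1\nabla u(t,sw)\,w\,ds=-\overline{(\cS_{|w|}f)\,w}+\cO(|w|).
\]

It remains to take $w=\Phi(t,z)$ and to compare $\cS_{|\Phi(t,z)|}f$ with $A$. After an area-preserving change of variables, both are integrals of $\frac{i}{2\pi}f(w)/w^2$. The first is taken over $\{|w|>|\Phi(t,z)|\}$, and the second over the image of $\{|w|>|z|\}$ under the flow. By \eqref{eq:radial}, these sets coincide outside the annulus $e^{-Ct/\alpha}|z|\le|w|\le e^{Ct/\alpha}|z|$. The two integrals therefore differ by at most $Ct/\alpha=\cO(1)$.
\end{proof}

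\subsection{Estimate of the remainder}

\begin{lem}\label{lem:compare}
For $c$ and $\alpha_1$ small, $A(t,r)=a(t,r^\alpha)+\cO(1)$ for all $r>0$.
\end{lem}

\begin{proof}
For $z\ne0$, neither $\Phi$ nor $\Pa$ vanishes, and both equal $z$ at $t=0$. We may thus write
\[
\Phi=e^\zeta\,\Pa,\qquad\zeta(t,z):=\int_0^t\Big(\frac{\de_t\Phi}\Phi-\frac{\de_t\Pa}\Pa\Big)d\tau,\qquad E(t):=\sup_{z\ne0}|\zeta(t,z)| .
\]
Since $|\de_t\zeta|\le\|\nabla u\|_\infty+a\le C/\alpha$, the function $E$ is finite and continuous, with $E(0)=0$. We work on the largest interval $[0,T]\subset[0,T_\alpha]$ on which $E\le1$. There, Lemma \ref{lem:identity} gives
\begin{equation}\label{eq:Aa}
|A(t,r)-a(t,r^\alpha)|=\frac1{2\pi}\bigg|\int_{|w|>r}\frac{\omega_0}{\Pa^2}\big(e^{-2\zeta}-1\big)\,dw\bigg|\le\frac C\alpha E(t).
\end{equation}
On the other hand, by \eqref{eq:Pa} and the second formula in \eqref{eq:velocity},
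\[
\de_t\zeta=-\overline A\,\frac{\overline\Phi}\Phi+a\,\frac{\overline{\Pa}}{\Pa}+\cO(1)
=(a-\overline A)\,\frac{\overline\Phi}\Phi+a\big(1-e^{-2i\operatorname{Im}\zeta}\big)\frac{\overline{\Pa}}\Pa+\cO(1).
\]
The two quotients have modulus one, and $a$ is real. Hence \eqref{eq:ah} and \eqref{eq:Aa} imply
\[
E(t)\le\frac C\alpha\int_0^tE(\tau)\,d\tau+\cO(\alpha).
\]
Gronwall's inequality gives $E=\cO(\alpha)$. For $c$ and $\alpha_1$ small we get $E\le\sqrt\alpha<1$, and so $T=T_\alpha$. The claim now follows from \eqref{eq:Aa}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rem}]
Existence and the estimate of $\omega$ are contained in Lemma \ref{lem:apriori}. Fix $z\ne0$ and set $p(t)=\nabla\theta(t,\Phi(t,z))$. Since $\theta$ is transported, $\dot p=-(\nabla u)^Tp$. By Lemmas \ref{lem:velocity} and \ref{lem:compare},
\[
\nabla u(t,\Phi(t,z))=\operatorname{diag}(-a,a)+\cO(1),\qquad a=\de_th(t,R).
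\]
We already know that $p=\cO(1)$, and $e^{\pm h}=\cO(1)$ by \eqref{eq:ah}. Therefore
\[
\frac d{dt}\big(e^{-h}p_1\big)=\cO(1),\qquad\frac d{dt}\big(e^hp_2\big)=\cO(1).
\]
By \eqref{eq:grad0}, $|p(0)-(\eta(R),-\kappa)|\le C\alpha$. Integrating in time, we find
\[
p_1=e^h\eta(R)+\cO(\alpha),\qquad p_2=-\kappa e^{-h}+\cO(\alpha).
\]
As $\nabla\rho=\nabla\theta+(0,\kappa)$, the proposition follows after a last decrease of $c$ and $\alpha_1$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:main2} and \ref{thm:general}}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Inequality \eqref{eq:lower} follows from Propositions \ref{prop:growth} and \ref{prop:rem}. The bounds \eqref{eq:upper} follow from Proposition \ref{prop:rem}, because $h\ge0$ and $\Phi(t,\cdot)$ is a bijection of the plane.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
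Given $\delta>0$, fix nonnegative functions $g\in C_c^\infty((2,3))$ and $\eta\in C_c^\infty((1,2))$ with
\[
\max g=\delta,\qquad\max\eta=\eta(R_0)=\tfrac34\delta .
\]
Then $G:=\cG(R_0)>0$. Let $c$ and $\alpha_1$ be the constants of Theorem \ref{thm:general} for these profiles. They depend on $\delta$. To make the range of $\alpha$ independent of $\delta$, we apply that theorem with the exponent $\gamma=k\alpha$ in place of $\alpha$. Here $k=k(\delta)\in(0,1)$ is so small that
\[
k\le\min\Big\{\alpha_1,\frac G2,\frac{\delta^2}{16}\Big\},\qquad k\sup_{s>0}s|\eta'(s)|\le\frac\delta4,\qquad
\frac2G\log m\le c\,(m+|\log k|)\quad\text{for all }m\ge1 .
\]
Define
\[
\bar g(R)=g(R^k),\qquad\bar\eta(R)=\eta(R^k),\qquad C_*=2k/G\le1 .
\]
Both profiles belong to $C_c^\infty((1,\infty))$. With $R=r^\alpha$, the data of Theorem \ref{thm:main} are $\omega_0=g(r^\gamma)\sin(2\beta)$ and $\rho_0=x\,\eta(r^\gamma)$. By \eqref{eq:grad0},
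\[
\|\omega_0\|_\infty=\delta,\qquad\tfrac34\delta\le\|\de_x\rho_0\|_\infty\le\delta,\qquad\|\de_y\rho_0\|_\infty\le\tfrac14\delta .
\]
Let $m=|\log\alpha|>1$. Then $T^*=\frac2G\gamma\log m\le c\,\gamma|\log\gamma|$, so the solution is smooth on $[0,T^*]$. Since $\sqrt\gamma\le\delta/4$, inequality \eqref{eq:lower} gives
\[
\|\de_x\rho(T^*)\|_\infty\ge\tfrac34\delta\,(1+\log m)-\tfrac14\delta\ge\tfrac12\|\de_x\rho_0\|_\infty\,(1+\log m),
\]
which is \eqref{eq:main}. The bounds on $\omega$ and $\de_y\rho$ follow from \eqref{eq:upper}.
\end{proof}

\end{document}
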